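\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Free-by-cyclic groups are graph automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cayley graph automatic group; free-by-cyclic group; relatively hyperbolic group; tubular group; normal form; Dehn function}
\subjclass[2020]{20F65; 20F10; 68Q45}

\begin{abstract}
We prove that every finitely generated free-by-cyclic group is graph automatic in the sense of Kharlampovich, Khoussainov and Miasnikov. There is no restriction on the monodromy or on the rank of the free kernel. The proof rests on a regular encoding of lists of integers, of unbounded length, in which a finite state automaton can add the last entry to its predecessor. We also prove that a group hyperbolic relative to graph automatic subgroups is graph automatic, and that all tubular groups are graph automatic. It follows that the exponents of Dehn functions of graph automatic groups are dense in $[2,\infty)$.
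\end{abstract}

\maketitle

\section{Introduction}

This article concerns the reach of the class of graph automatic groups, defined by Kharlampovich, Khoussainov and Miasnikov \cite{KKM} in order to apply finite state automata to natural groups that are not automatic. Free-by-cyclic groups, the algebraic counterparts of fibred 3-manifold groups, are a basic test for such a theory. They have at most quadratic Dehn function when the kernel has finite rank \cite{BG}, but they need not be CAT(0) \cite{Gersten}, and Bridson and Reeves have announced that they need not be automatic (see the introduction to \cite{BG}). We prove that \emph{every finitely generated virtually free-by-cyclic group is graph automatic} (Theorem~\ref{thm:main}). Along the way we show that graph automaticity passes from the peripheral subgroups of a relatively hyperbolic group to the whole group (Theorem~\ref{thm:rh}). Our method also covers all tubular groups (Theorem~\ref{thm:tubular}), among them the snowflake groups of Brady and Bridson.

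The main difficulty is already present in Gersten's group
\[\langle a,t,x,y\mid at=ta,\ x^{-1}tx=ta,\ y^{-1}ty=ta^2\rangle .\]
A normal form for this HNN extension contains an arbitrarily long list of integers, and multiplication by a stable letter adds a multiple of the last integer to the one before it. An automaton cannot do this if the integers are written one after another, and they cannot all be written on parallel tracks. We store the low digits of each integer underneath the next one, using exactly the room available there. One change may then propagate through the whole list. However, its effects alternate in sign, so nothing moves more than a bounded distance.

Several earlier papers address related questions. Elder and Taback \cite{ET} enlarged the class of graph automatic groups by allowing counters and other kinds of memory, and asked in effect which groups need this extra power. Berdinsky and Khoussainov \cite{BK} showed that the Baumslag-Solitar groups do not. For Thompson's group $F$ the question is not settled here. Certain amalgams and semidirect products are shown to be graph automatic in \cite{KKM}, under hypotheses on the automatic structures of the factors. Combination theorems for ordinary automatic structures appear in \cite{BGSS,HHRS} for graphs of groups, and in \cite{AC,Rebbechi} for relatively hyperbolic groups. For free-by-cyclic groups, Schleimer \cite{Schleimer} solved the word problem in polynomial time, and Gray and Linton \cite{GrayLinton} have constructed finite complete rewriting systems.

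Section~\ref{sec:defns} introduces words with integer entries and some operations on them, and Section~\ref{sec:code} encodes these words so that the operations become regular. In Section~\ref{sec:reg} we use them to build normal forms for iterated cyclic splittings. Section~\ref{sec:closure} treats finite extensions and relative hyperbolicity, and Section~\ref{sec:egs} contains the applications.

The passage from general monodromy to cyclic splittings uses theorems of Bestvina, Feighn and Handel \cite{BFH}, of Gautero and Lustig, Ghosh, and Dahmani and Li \cite{GL,Ghosh,DL}, and of Linton \cite{Linton}. The splittings themselves are a standard tool; see for example \cite{Macura}. The proof of Theorem~\ref{thm:rh} adapts the Shortlex arguments of \cite{Epstein,AC}.

\section{Background and Definitions}\label{sec:defns}

\subsection{Graph automatic groups}
Let $\Lambda$ be a finite alphabet. The \emph{convolution} $\otimes(u,v)$ of $u,v\in\Lambda^*$ is the string of pairs obtained by writing $u$ above $v$ and padding the shorter word on the right. A binary relation on $\Lambda^*$ is \emph{regular} if the convolutions of its pairs form a regular language. Regular relations are closed under union, intersection, inversion and composition, and have regular domains \cite{Epstein,KKM}. By the pumping lemma, a regular bijection changes lengths by a bounded amount.

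\begin{defn}[graph automatic group; \cite{KKM}]
A group $G$ with finite generating set $X$ is \emph{graph automatic} if there is a bijection from $G$ to a regular language under which right multiplication by each $x\in X$ is a regular relation.
\end{defn}

Right multiplication by any fixed element is then regular, so the choice of $X$ is immaterial.

\subsection{Integer words}
We use a finite set of \emph{labels}, which we enlarge whenever convenient.

\begin{defn}[integer word]
A \emph{register} is a letter $[n]$ and an \emph{exponent} is a letter $(n)_\sigma$, where $n\in\Z$ is the \emph{value} of the letter and $\sigma$ is a label. An \emph{integer word} is a finite string of such letters that begins with a register. The \emph{parent} of a letter other than the first is the nearest register strictly to its left. An exponent is \emph{exposed} if all later children of its parent have value $0$.
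\end{defn}

Thus the children of a register are the letters that follow it, up to and including the next register. We abbreviate $(0)_\sigma$ to $\sigma$, and write $P^{+j}$ for the word $P$ with $j$ added to its last register.

For $T\geq1$, the \emph{$T$-class} of $n\in\Z$ is $n$ itself if $|n|\le T$, and otherwise consists of the sign of $n$ and its residue modulo $T$. A set of integer words, possibly with one distinguished letter, is \emph{recognizable} if for some $T$ a finite state automaton decides membership from the word in which each value has been replaced by its $T$-class.

\begin{defn}[admissible relation]
An \emph{edit} is one of the following operations on a distinguished letter:
\begin{enumerate}
\item[(E1)] do nothing, or give an exponent a specified label;
\item[(E2)] add $1$ to its value, or multiply its value by a specified nonzero integer;
\item[(E3)] delete it, if it is an exponent of value $0$;
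\item[(E4)] turn it into a register of the same value, if it is an exposed exponent;
\item[(E5)] add its value to that of its parent, if it is an exposed exponent.
\end{enumerate}
An edit and a recognizable set of words with a distinguished letter define an \emph{elementary relation}, which relates each underlying word to the result of the edit. A relation is \emph{admissible} if it is a finite union of compositions of elementary relations and their inverses. It is \emph{light} if it has such a description in which (E5) is not used, and (E4) is applied only to exponents that have a register somewhere to their right.
\end{defn}

Both classes are closed under finite union, composition and inversion. They allow us to test membership in a recognizable set, and so to divide into finitely many recognizable cases. A temporary exponent of value $0$ with a new label can keep our place from one edit to the next.

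\begin{lem}\label{lem:tools}
Let $R$ be an admissible relation.
\begin{enumerate}
\item Fix a set of labels not used by $R$. Consider words $U[n]VeW$, where $e$ is the last letter with a label in this set and $V$ has no registers. Applying $R$ to the subsequence $[n]W$ is admissible, and is light if $R$ is.
\item Applying $R$ to the prefix $U$ of $U[0][m]$ is admissible. If $R$ is light, then applying it to the prefix $U$ of $U[m]$ is light.
\item Deleting an exponent of prescribed value is light. Deleting a register other than the first is admissible if its value and its list of children are prescribed, and is light if this list includes a register.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) and (2) it suffices to consider an elementary relation. An automaton can identify the letters of the smaller word, and their parents are the same in both words. In (1) exposure is also the same. In the first part of (2) an exponent can acquire only the new sibling $[0]$, so it remains exposed. In the second part, an exponent with a register to its right in $U$ acquires no new sibling.

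For (3), first make the prescribed values zero by (E2). A register can now be turned into an exponent by the inverse of (E4). Delete the exponent and restore the other values.
\end{proof}

\section{Admissible relations are regular}\label{sec:code}

\begin{thm}\label{thm:code}
There is a bijection from the set of integer words to a regular language which takes recognizable sets to regular languages and admissible relations to regular relations.
\end{thm}
\begin{proof}
Write integers in base $3$ with digits $-1,0,1$, most significant digit first. Every integer has a unique expansion without leading zeros, and that of $0$ is empty.

Working from right to left, we give each letter $x$ a \emph{head} and a \emph{width}. Let $k(x)$ be the sum of the widths of the children of $x$, so that $k(x)=0$ for an exponent. Write the value of $x$ uniquely as
\[3^{k(x)}h+\sum_{i<k(x)}d_i3^i,\qquad h\in\Z,\quad d_i\in\{-1,0,1\}.\]
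The head of $x$ is $h$, and its width is the number of digits of $h$.

The code of a word has one \emph{block} for each letter. The block of $x$ starts with a symbol, which says that $x$ is a register or gives its label. This is followed by as many \emph{cells} as the width of $x$, each holding an upper and a lower digit. The upper digits spell the head of $x$. The lower digits in the blocks of the children of $x$, taken together, spell $d_{k(x)-1}\cdots d_0$. The lower digits of the first block are $0$. For example, since $17=27-9-1$ and $4=3+1$, the word $[17](4)_\sigma$ has code
\[\mathsf{reg}\binom{1}{0}\binom{-1}{0}\ \sigma\binom{1}{0}\binom{1}{-1}.\]
Consider any string of blocks in which no block has leading upper digit $0$, and the first block is a register with lower digits $0$. By induction from the right, it is the code of exactly one word. These strings form a regular language.

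Regular languages are closed under reversal, so our automata may read from right to left. They then meet the digits of each value in order of increasing significance. At most two values are in progress at any time, those of the current letter and of its parent. Hence an automaton can compute the successive $T$-classes, and recognizable sets have regular images.

It remains to treat the edits; the automaton guesses the distinguished block. Edits (E1) and (E3) change or delete a single symbol. Edit (E4) also changes a single symbol, since the letters that get a new parent have value $0$, and hence width $0$.

Edits (E2) and (E5) change the value of one letter $x$, and change its width by at most a constant $\delta$. This is clear for (E2). For (E5), the added integer has at most $k(x)$ digits, so the head of $x$ changes by at most $1$. Now if the width of a letter changes by $\eta$, the width of its parent changes by an amount between $0$ and $-\eta$. Only $x$ and its ancestors are affected, so the successive changes alternate in sign and do not increase in absolute value. Any sum of consecutive changes therefore has absolute value at most $\delta$. Thus corresponding blocks of the two codes begin, and end, within $\delta$ positions of each other.

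The digits of a given value occupy all the cells in an interval of blocks. To the right of any position, the two codes therefore contain the same number of block symbols, and the same number of digits of each value, up to a bounded error. So an automaton reading their convolution can match up the symbols and digits of corresponding letters, padding with leading zeros, while remembering only boundedly many of them. It checks equality for all letters but $x$. For $x$ it checks the required arithmetic, using a bounded carry. In (E5) the digits to be added are available at the right moment, because the cells of an exposed exponent hold the least significant digits of its parent.
\end{proof}

\section{Register structures}\label{sec:reg}

Let $G$ be a group with a homomorphism $\chi\colon G\to\Z$, called the \emph{height}. A \emph{port} is an element of height $1$. We will glue groups along ports, so we need normal forms that display the powers of a port at either end.

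\begin{defn}[register structure]
Let $C$ be a nonempty finite set of ports. A \emph{register structure} for $(G,C)$ consists of a bijection $\nu_{b,c}$ from $G$ to a recognizable set for each $b,c\in C$, such that:
\begin{enumerate}
\item[(R1)] $\nu_{b,c}(bg)$ and $\nu_{b,c}(gc)$ are obtained from $\nu_{b,c}(g)$ by adding $1$ to the first register and to the last register respectively;
\item[(R2)] for each $d\in C$ and $h\in G$, the map $\nu_{b,c}(g)\mapsto\nu_{b,d}(gh)$ is admissible;
\item[(R3)] this map is light if $ch=hd$.
\end{enumerate}
We say that $G$ \emph{has register structures} if it contains a port and has a register structure for every $C$.
\end{defn}

By (R1), the word $\nu_{b,c}(g)$ has only one register if and only if $bg=gc$, and this already follows from $b^ig=gc^i$ for some $i\ne0$. An infinite cyclic group generated by a port $t$ has register structures, given by $t^n\mapsto[n]$. By Theorem~\ref{thm:code}, a finitely generated group with register structures is graph automatic.

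\begin{thm}\label{thm:split}
Let $G$ be a torsion-free group with a height. Suppose that $G$ is the fundamental group of a finite graph of groups in which each edge group is generated by a port and each vertex group has register structures. Then $G$ has register structures.
\end{thm}

The proof occupies the rest of this section. Most of the work concerns ports that are not conjugate into a vertex group.

\subsection{Paths and ports}
We work in the fundamental groupoid of the graph of groups \cite{Serre}, whose elements we call \emph{paths}, and extend the height to it using a maximal tree. Each oriented edge $e$ has a port $c_e$ in its initial vertex group, with $c_ee=ec_{\bar e}$. Every path has a \emph{reduced expression}
\begin{equation}\label{eq:reduced}
g=g_0e_1g_1\cdots e_kg_k,
\end{equation}
where the $g_i$ lie in vertex groups and $g_i\notin\langle c_{\bar e_i}\rangle$ whenever $e_{i+1}=\bar e_i$. It is unique up to the moves $(g_{i-1},g_i)\mapsto(g_{i-1}c_{e_i}^{\,j},c_{\bar e_i}^{-j}g_i)$. The number $|g|=k$ is the length of the corresponding geodesic in the Bass-Serre tree. A product $gh$ is \emph{reduced} if $|gh|=|g|+|h|$. In that case we say that it \emph{begins with} $g$ and \emph{ends with} $h$.

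Fix $C$. In each vertex group choose a finite set of \emph{vertex ports}, so that these sets include all the $c_e$ and a conjugate of each elliptic element of $C$. Fix register structures for them. In each conjugacy class of hyperbolic elements that meets $C$, choose one closed path $c=e_1g_1\cdots e_kg_k$ such that $c\cdot c$ is reduced. Call it a \emph{loop port}, and put $z_c=c_{e_1}$.

It suffices to construct maps $\nu_{b,c}$ satisfying (R1)--(R3) for vertex ports and loop ports, defined on the paths from the base point of $b$ to that of $c$. Indeed, for conjugates we may then put $\nu_{pbp^{-1},\,qcq^{-1}}(g)=\nu_{b,c}(p^{-1}gq)$.

\subsection{Vertex ports}\label{sub:vertex}
Let $b,c$ be vertex ports. In \eqref{eq:reduced}, let $[n_i]W_i$ be the normal form of $g_i$ with left port $c_{\bar e_i}$ and right port $c_{e_{i+1}}$, using $b$ and $c$ at the two ends. Applying moves from right to left, we find by (R1) a unique reduced expression with $n_1=\dots=n_k=0$. Regard the edges as new labels and define
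\[\omega_{b,c}(g)=[n_0]W_0\,e_1W_1\cdots e_kW_k .\]
Any other reduced expression gives the same word if, for $i\geq1$, we add $n_i$ to the last register before $e_i$. The map $\omega_{b,c}$ is injective and satisfies (R1). Its image is recognizable, since the conditions are that each $[0]W_i$ is a normal form for the appropriate ports, and that one specified word does not occur between $e$ and $\bar e$.

The part of $\omega_{b,c}(g)$ from $e_i$ onwards records exactly the path $e_ig_i\cdots e_kg_k$ up to left multiplication by $\langle c_{e_i}\rangle$. The part up to $e_i$, with the value of its last register ignored, records exactly $g_0e_1\cdots e_i$ up to right multiplication by $\langle c_{\bar e_i}\rangle$. Hence beginning or ending with a fixed path is a recognizable condition.

Every map $\omega_{b,c}(g)\mapsto\omega_{b,d}(gh)$ is a composition of steps of two kinds.
\begin{itemize}
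\item In a \emph{vertex step}, $h$ lies in a vertex group. The step applies the corresponding map for that group to the last register before $e_k$ together with $W_k$, or to the whole word if $k=0$. By Lemma~\ref{lem:tools}(1) it is admissible, and it is light if $ch=hd$.
\item An \emph{edge step} is $\omega_{b,c_e}(g)\mapsto\omega_{b,c_{\bar e}}(ge)$. The normal form of $1$ with both ports $c_{\bar e}$ is a word $[n]O$ where $O$ has no registers. If $ge$ is reduced, the step adds $n$ to the last register and appends $eO$. Otherwise it is the inverse of such a step for $\bar e$. So it is light.
\end{itemize}
Suppose that $ch=hd$, where $h=h_0e_1\cdots e_jh_j$ is a reduced expression. Uniqueness of reduced expressions and a comparison of heights give
\[ch_0=h_0c_{e_1},\quad c_{\bar e_1}h_1=h_1c_{e_2},\quad\dots,\quad c_{\bar e_j}h_j=h_jd.\]
Thus all the steps are light. We have proved (R1)--(R3) for $\omega$.

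\subsection{Axes}
Let $A_c$ be the axis of a loop port $c$ in the Bass-Serre tree. Call $c$ \emph{flat} if it commutes with $z_c$.

\begin{lem}\label{lem:axes}
Let $c$ be a loop port.
\begin{enumerate}
\item If $x\ne1$ fixes a segment of $A_c$ longer than $|c|$, then $c$ is flat and $x\in\langle z_c\rangle$.
\item Distinct translates of axes of loop ports have uniformly bounded overlap.
\item If $c$ is flat then $\Stab(A_c)\cong\Z^2$, and it contains $\langle c,z_c\rangle$ with finite index. Otherwise $\Stab(A_c)=\langle c\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
The height is injective on edge stabilizers. In (1), $x$ and $cxc^{-1}$ fix a common edge, so they are equal. Hence $x$ fixes $A_c$ and equals $z_c^i$ for some $i\neq0$. Then $\omega_{z_c,z_c}(c)$ has one register, so $c$ is flat.

Suppose that the axis of a conjugate $c'$ of a loop port has long overlap with $A_c$. For one choice of sign, $c^{|c'|}c'^{\pm|c|}$ fixes a long segment of $A_c$, where $|c'|$ denotes translation length. By (1) it commutes with $c$. So a nontrivial power of $c'$ commutes with $c$, and the axes coincide. This proves (2).

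The pointwise stabilizer of $A_c$ is $\langle z_c\rangle$ in the flat case and is trivial otherwise. It is central in $\Stab(A_c)$ because conjugation preserves height. No element reflects $A_c$: such an element would have order $2$, after we multiply it by a power of $z_c$ in the flat case to make its height $0$. So $\Stab(A_c)$ is torsion-free abelian of rank $2$ or $1$. In rank $1$ it is generated by $c$, which has height $1$.
\end{proof}

\begin{lem}\label{lem:period}
Let $c$ be a loop port, $z=z_c$ and $w=c^{\pm1}$. There are words $Y,S$, each starting with an edge letter, and an integer $\alpha$, such that the following hold for every vertex port $b$.
\begin{enumerate}
\item If $g$ ends with $w^2$, then there is a word $P$ with $\omega_{b,z}(gw^m)=P^{+m\alpha}Y^mS$ for all $m\ge0$.
\item If $c$ is flat, $Y$ and $S$ have no registers. Otherwise $Y$ has a register and $\alpha=0$.
\item If $Y^mS$ is a suffix of $\omega_{b,z}(g)$, then $g$ ends with $w^m$.
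\end{enumerate}
\end{lem}
\begin{proof}
Write $w=au$, where $a$ is in a vertex group and $u$ starts with an edge $f$. Then $gw^m$ is a reduced product $g'(ua)^{m+1}u$. In forming its word, each factor $ua$ adds a fixed integer $\alpha'$ to the preceding register and appends a fixed word $Y'$. The last factor $u$ adds some $\beta$ and appends some $S'$.

If $c$ is flat then $\omega_{z,z}(w^2)$ has one register, so $Y'$ and $S'$ have none. Take $(Y,S,\alpha)=(Y',S',\alpha')$. Conversely, if $Y'$ has no register then $c_f$ commutes with $ua$, so $ac_fa^{-1}$ fixes $A_c$ and $c$ is flat. In the non-flat case we can therefore take $Y=Y'^{+\alpha'}$, $S=Y'^{+\beta}S'$ and $\alpha=0$. Part (3) follows from the description of suffixes in Section~\ref{sub:vertex}.
\end{proof}

\subsection{A loop port on the left}\label{sub:left}
Fix an integer $J$ with $J\geq2|c|$ for all loop ports $c$. Let $b$ be a loop port. Projecting the endpoint of a path $g$ to $A_b$ shows that there is a unique $n$ for which $g^\natural=b^{-n}g$ begins with $b^J$ but not with $b^{J+1}$. For a vertex port $c$ define
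\[\omega_{b,c}(g)=[n]\,\omega_{z_b,c}(g^\natural).\]
This is a bijection onto a recognizable set, and it satisfies (R1).

Vertex steps do not change $n$, so they are performed as before. So are edge steps, with one exception and its inverse. Write $b=b'a$, where $a$ is in a vertex group and the expression for $b'$ finishes with the edge $e$. The exception occurs when crossing $e$ takes $g^\natural$ to $b^Jb'c_{\bar e}^{\,j}$. We must then make the further replacement
\[[n]\,\omega_{z_b,c_{\bar e}}(b^Jb')^{+j}\ \longmapsto\ [n+1]\,\omega_{z_b,c_{\bar e}}(b^{J-1}b')^{+j}.\]
If $b$ is flat, the two fixed words here have one register each, and we need only add constants and replace prescribed exponents. Otherwise both have at least two registers, by Lemma~\ref{lem:axes}(1) and $J\ge2$. Lemma~\ref{lem:tools}(3) then reduces each side to its first register and its last two registers, and the results differ by constants. In both cases the replacement is light, so (R2) and (R3) hold.

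When the left port $b$ is a loop port, we shall say that $g$ \emph{ends with} $h$ if $b^Ng$ does so for all large $N$. This holds if $g^\natural$ ends with $h$ in the original sense, and the converse is true when $|h|\le J$.

\subsection{Compressing periodic factors}
To use a loop port on the right, we must first store its powers as integers. Choose a finite set $\Theta$ of words, none a proper power and no two cyclic permutations of each other, such that each word $Y$ from Lemma~\ref{lem:period} is a cyclic permutation of some $\theta^q$ with $\theta\in\Theta$. Each $\theta$ contains an edge letter. Let $\lambda$ bound their lengths. Fix $M>2\lambda$ with $M>(J+1)|c|$ for all loop ports $c$.

Let $b$ be a port of either kind and $c$ a vertex port. The \emph{settled} letters of $\omega_{b,c}(g)$ are those up to and including the last edge letter, apart from the first register and the last register before that edge letter. A \emph{run} is a factor $\theta^r$ of settled letters, with $\theta\in\Theta$ and $r>2M$, that cannot be extended on either side by a settled copy of $\theta$.

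A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ \cite{FW}. By the choice of $\Theta$, distinct runs therefore overlap in fewer than $2\lambda$ letters. In particular no letter lies in three runs, and we can simultaneously replace the middle of every run, according to the rule
\[\theta^r\ \longmapsto\ \theta^M\,(r-2M)_\theta\,\theta^M .\]
Here the subscript is a new label. Call the result $\mu_{b,c}(g)$. Expanding the new exponents recovers $\omega_{b,c}(g)$.

This compression preserves recognizability. Indeed, an automaton can check that the middles of the runs have been correctly bracketed in an expanded word, and its transition on $\theta^r$ depends only on the $T$-class of $r$ for a suitable $T$.

\begin{lem}\label{lem:mu}
The maps $\mu_{b,c}$ satisfy {\rm(R1)--(R3)} when $c$ and $d$ are vertex ports.
\end{lem}
\begin{proof}
Both (R1) and the vertex steps involve only unsettled letters, so they work as before. The exceptional step of Section~\ref{sub:left} involves words with too few edge letters to contain a run. By symmetry it remains to consider an edge step that appends $eO$ to a word $UW$, where $U$ finishes with the last edge letter. The register to which this step adds a constant is unsettled both before and after the step.

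Settled letters remain settled. A newly settled letter lies in $We$ or is the last register $\rho$ of $U$. Consider a run of the new word. If one of its copies of $\theta$ meets $We$, at most one copy follows it, because every copy contains an edge letter. If a copy contains $\rho$, then the next copy contains a register and so meets $W$. Thus newly settled letters occur only in the last three copies. Moreover, a run containing such a letter contains $\rho$ or the last letter of $U$, so there are at most four of these runs.

Consequently the new compressed word is obtained from the old one by the original edge step, followed by at most twelve replacements
\[(r)_\theta\,\theta^{M+1}\mapsto(r+1)_\theta\,\theta^M\qquad\text{or}\qquad \theta^{2M+1}\mapsto\theta^M(1)_\theta\,\theta^M.\]
Each deletes a copy of $\theta$ that is followed by further copies, so is light by Lemma~\ref{lem:tools}(3). We allow up to twelve such replacements anywhere, and then test that the result is in the image of $\mu_{b,c_{\bar e}}$. As the replacements preserve the expansion, this light relation is exactly the required map.
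\end{proof}

For a vertex port $c$ we put $\nu_{b,c}=\mu_{b,c}$.

\subsection{A loop port on the right}
Let $b$ be a port of either kind, $c$ a loop port and $z=z_c$. We define $\nu_{b,c}$ and show that the \emph{conversion} $\nu_{b,c}(g)\mapsto\mu_{b,z}(g)$ is admissible. Let $\mathcal Z$ be the set of paths $g$ with $gA_c=A_b$, taken to be empty if $b$ is a vertex port.

\medskip
\noindent\textbf{Case 1:} $g\notin\mathcal Z$.

The endpoints of the paths $gc^m$ are evenly spaced along $gA_c$. Consider the projection of the base vertex to this line. If $b$ is a loop port, use instead the projection of its translate by $b^{-N}$, which is constant for large $N$ by Lemma~\ref{lem:axes}(2). Exactly one path $\bar g\in g\langle c\rangle$ has its endpoint at a distance in $[|c|,2|c|)$ beyond the projection. Equivalently, $\bar g$ ends with $c$ but not with $c^2$. No path in $\mathcal Z$ has this last property. Hence the set $B$ of all these paths $\bar g$ has recognizable image under $\mu_{b,z}$. Also $bB=B$. For $\bar g\in B$ define
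\[\nu_{b,c}(\bar gc^m)=\begin{cases}\mu_{b,z}(\bar g)\,[m]&\text{if $c$ is flat,}\\ \mu_{b,z}(\bar g)\,[0]\,[m]&\text{otherwise.}\end{cases}\]
For any fixed $m$, the conversion deletes the appended registers and multiplies by $c^m$. So it suffices to treat the paths $\bar gw^m$, where $w=c^{\pm1}$ and $m$ is large.

For $m\ge4$ such a path ends with $w^2$. If $b$ is a loop port, Lemma~\ref{lem:axes}(2) shows that the integer $n$ of Section~\ref{sub:left} is constant once $m$ exceeds a bound independent of $\bar g$. Apply Lemma~\ref{lem:period} and compress. We obtain $m_1$, independent of $\bar g$, such that
\begin{equation}\label{eq:far}
\mu_{b,z}(\bar gw^{m_1+j})=P_1^{+j\alpha}\,(r+qj)_\theta\,S_1\qquad(j\ge0).
\end{equation}
Here $\theta^M$ is a suffix of $P_1$, and $S_1$ belongs to a finite set of words. The integer $r$ is also bounded independently of $\bar g$. Otherwise Lemma~\ref{lem:period}(3) would show that $\bar gw^{m_1}$ ends with $w^{m_1+2}$, so that $\bar g$ ends with $w^2$, which is false for $\bar g\in B$. We may therefore treat each pair $(r,S_1)$ separately.

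Start from $\nu_{b,c}(\bar gw^{m_1+j})$ and use (E2) to make the last value $j$.

If $c$ is flat, multiplication by $w^{m_1}$ is light by (R3), since $w$ commutes with $z$. Lemma~\ref{lem:tools}(2) then gives $P_1(r)_\theta S_1[j]$. Delete $(r)_\theta S_1$, turn $[j]$ into an exponent, and add $\alpha$ times its value to its parent. Multiply the exponent by $q$, add $r$, and append $S_1$. The result is \eqref{eq:far}.

If $c$ is not flat, Lemma~\ref{lem:tools}(2) gives $P_1(r)_\theta S_1[0][j]$. Write $P_1=P_2[a]Q$, where $Q$ has no registers. Then $[a]Q$ is a suffix of $\theta$. Delete the prescribed letters $[a]Q(r)_\theta S_1$ from right to left, which leaves $P_2[0][j]$. Change this to $P_2[a](r+qj)_\theta$, insert $Q$ and append $S_1$. Since $\alpha=0$, the result is again \eqref{eq:far}.

\medskip
\noindent\textbf{Case 2:} $g\in\mathcal Z$.

The set $\mathcal Z$ is a coset of $\Stab(A_b)$, and $b$ is flat exactly when $c$ is. We use new labels, so that the words in this case differ from those in Case 1.

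If $c$ is not flat, then $\mathcal Z=\langle b\rangle t$ for a path $t$ with $bt=tc$. Put $\nu_{b,c}(b^nt)=[n]\,t$. The conversion adds a constant and replaces one fixed suffix by another.

If $c$ is flat, then $z_bg=gz$ for all $g\in\mathcal Z$. Each path in $\mathcal Z$ is uniquely $b^ntz^x$ with $t$ in a finite set, and by (R1) we can choose this set so that
\[\mu_{b,z}(b^ntz^x)=[n][x]Q_t,\]
where $Q_t$ is a fixed word without registers. The port $gcg^{-1}\in\Stab(A_b)$ is the same for all $g\in\mathcal Z$. If it equals $b$, put $\nu_{b,c}(b^ntz^x)=[n](x)_t$. The conversion applies (E4) and appends $Q_t$.

Otherwise $b$ and $gcg^{-1}$ are independent in $\Z^2$, being distinct elements of height $1$. Each path in $\mathcal Z$ is then uniquely $b^nsc^m$ with $s$ in a finite set, and we put $\nu_{b,c}(b^nsc^m)=[n][m]\,s$. There are integers $i>0$, $j\ne0$ and $p$ with $gz^i=b^pgc^j$ for all $g\in\mathcal Z$. If $x=iy+\rho$ with $0\le\rho<i$, and $tz^\rho=b^{n_0}sc^{m_0}$, then
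\[b^ntz^x=b^{n+py+n_0}\,s\,c^{jy+m_0}.\]
For each $t$ and $\rho$ this change of coordinates is made by (E2), (E4), (E5) and their inverses. So the conversion is admissible.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The maps just defined are bijections onto recognizable sets and satisfy (R1). Lemma~\ref{lem:mu} and the conversions give (R2).

It remains to check (R3) when $c$ is a loop port. If $ch=hd$, then $d=c$ by our choice of loop ports, and $h\in\Stab(A_c)$. If $c$ is not flat then $h$ is a power of $c$, and (R1) applies. Suppose that $c$ is flat. On $\mathcal Z$, multiplication by $h$ changes a label and adds constants that depend on that label. Off $\mathcal Z$, for each $\bar g\in B$ we have $\bar ghc^j\in B$ for one $j$ in a fixed finite set. For each $j$ in this set, multiply the prefix $\mu_{b,z}(\bar g)$ by $hc^j$, test that the new prefix lies in $\mu_{b,z}(B)$, and subtract $j$ from the last register. This is light by Lemmas~\ref{lem:mu} and~\ref{lem:tools}(2), because $hc^j$ commutes with $z$.
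\end{proof}

\section{Closure properties}\label{sec:closure}

The first property is well known; compare \cite{KKM}.

\begin{lem}[Finite extensions]\label{lem:finite}
A group with a graph automatic subgroup $H$ of finite index is graph automatic.
\end{lem}
\begin{proof}
Fix representatives $g_i$ of the right cosets of $H$, and represent $hg_i$ by the symbol $i$ followed by the word for $h$. For a generator $x$ write $g_ix=h'g_j$. Multiplication by $x$ changes $i$ to $j$ and multiplies $h$ by the fixed element $h'$.
\end{proof}

Now let $G$ have a finite symmetric generating set $X$, with word metric $d_X$, and be hyperbolic relative to subgroups $H_1,\dots,H_r$. Words over the alphabet $\mathcal A=X\sqcup\bigsqcup_i(H_i\setminus\{1\})$ label paths from $1$ in the Cayley graph for $\mathcal A$. We use bounded coset penetration \cite[Theorem 3.23]{Osin} in the following form. For each $k\ge0$ there is $\epsilon(k)$ such that, if $p$ and $q$ are geodesic words over $\mathcal A$ whose endpoints are within $k$ in $d_X$, then:
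\begin{enumerate}
\item[(B1)] every vertex of $p$ is within $\epsilon(k)$ in $d_X$ of a vertex of $q$;
\item[(B2)] if $p$ has an $H_i$-edge of $d_X$-length greater than $\epsilon(k)$, then $q$ has an $H_i$-edge in the same left coset of $H_i$, and the terminal vertices of the two edges are within $\epsilon(k)$ in $d_X$.
\end{enumerate}
The cited theorem also holds for quasigeodesics without backtracking. Apply it to a geodesic to a nearest point of a coset, followed by one edge in that coset. After increasing $\epsilon(0)$, this gives:
\begin{enumerate}
\item[(B3)] any two points of a left coset of $H_i$ that are nearest to $1$ over $\mathcal A$ are within $\epsilon(0)$ in $d_X$.
\end{enumerate}

\begin{thm}[Relative hyperbolicity]\label{thm:rh}
A finitely generated group that is hyperbolic relative to finitely many graph automatic subgroups is graph automatic.
\end{thm}
\begin{proof}
Order each $H_i$ by the Shortlex order on its graph automatic normal forms. Concatenate these orders with an order on $X$ to well-order $\mathcal A$. Let $L\subseteq\mathcal A^*$ consist of the Shortlex least word for each element of $G$. It is geodesic and closed under prefixes.

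Suppose that $p\in L$ has an $H_i$-edge from $x$ to $x'$. Then $x$ has the least word among the elements of $xH_i$, since a smaller word ending in this coset would extend to a smaller word for $x'$. Hence
\begin{equation}\label{eq:agree}
\text{two words of $L$ with $H_i$-edges in one coset agree before these edges.}
\end{equation}

Put $k=\max\{1,\epsilon(0)\}$ and $\epsilon=\max\{k,\epsilon(k)\}$. Call a letter \emph{short} if its $d_X$-length is at most $\epsilon$. Encode each short letter by a single symbol. Encode any other letter of $H_i$ by its normal form, enclosed in brackets indexed by $i$. This identifies $\mathcal A^*$ with a regular language.

Let $p,q\in L$ satisfy $q=_Gpg$, where $d_X(1,g)\le k$. By (B2) and \eqref{eq:agree} we can write
\begin{equation}\label{eq:pair}
p=uap',\qquad q=ua'q',
\end{equation}
where $p'$ and $q'$ consist of short letters, and $a,a'$ are either both empty or letters of one $H_i$ with $d_X(a,a')\le\epsilon$. Moreover, the vertices reached after $j$ letters of $p'$ and of $q'$ are within a constant $K$ in $d_X$, where a path that has finished stays at its endpoint. To see this, use (B1). A vertex of $p$ is near a vertex of $q$, and their indices differ by at most $\epsilon$ because the paths are geodesic. For $j>\epsilon$ the intervening letters of $q$ are short. For $j\le\epsilon$, both vertices are near the endpoint of $ua$.

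Let $R_g$ be the set of all pairs $(p,q)$ in $\mathcal A^*$ with $q=_Gpg$ that have a decomposition \eqref{eq:pair} with these properties. This relation is regular. Indeed, $a'=ad$ for one of finitely many $d\in H_i$, which is a regular condition and makes the lengths of the two codes differ by a bounded amount. The automaton then reads $p'$ and $q'$ with bounded delay, keeping track of a group element in the ball of radius $K$. It can also compare $q$ in the Shortlex order with $p$, or with $p$ followed by a given short letter.

Multiplication by $x\in X$ is the restriction of $R_x$ to $L\times L$, so it remains to show that $L$ is regular. Call a word $wa$, with $a\in\mathcal A$, \emph{bad} if one of the following holds:
\begin{enumerate}
\item $a$ and the last letter of $w$ belong to the same $H_i$;
\item $d_X(1,a)\le k$, and $(w,q)\in R_a$ for some $q<wa$;
\item $a\in H_i$, and $(w,q)\in R_d$ for some $q<w$ and $d\in H_i$ with $d_X(1,d)\le k$.
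\end{enumerate}
The bad words form a regular language disjoint from $L$. We claim that if $w\in L$ and $wa\notin L$ then $wa$ is bad. It follows that $L$ is the set of words with no bad prefix, which is regular.

If $d_X(1,a)\le k$ then (2) holds. Otherwise $a\in H_i$ for some $i$. Let $q$ be the least word ending in $wH_i$, and write $q=_Gwd$. Suppose that $q=w$. Then $wa$ is geodesic by (B3), and by (B2) the word of $L$ for $wa$ has an edge in $wH_i$. The prefix before this edge is $q$, so that word is $wa$, a contradiction. Hence $q<w$. If $d_X(1,d)\le k$ then (3) holds. If not, then $q$ is shorter than $w$ by (B3), so $qd^{-1}$ is geodesic. By (B2) the geodesic $w$ has an $H_i$-edge in $wH_i$. This must be its last edge, and (1) holds.
\end{proof}

\section{Examples}\label{sec:egs}

\subsection{Free-by-cyclic groups}
A group is \emph{free-by-cyclic} if it has the form $F\rtimes_\phi\Z$ with $F$ free, of any rank. When $F$ has finite rank, $\phi$ is \emph{polynomially growing} if for each $g\in F$ the cyclically reduced length of $\phi^n(g)$ is bounded by a polynomial in $n$. We use three structure theorems.
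\begin{enumerate}
\item[(S1)] A polynomially growing automorphism has a positive power whose outer class is represented by a homotopy equivalence $f$ of a finite graph with the following form. It fixes the vertices, and the edges can be listed as $E_1,\dots,E_K$ so that $f(E_i)=v_iE_iu_i$, where $v_i$ and $u_i$ are loops in the earlier edges \cite[Theorem 1.1 and Proposition 3.5]{BFH}.
\item[(S2)] If $F$ has finite rank, then $F\rtimes_\phi\Z$ is hyperbolic relative to finitely many subgroups $H\rtimes_\psi\Z$, with $H$ free of finite rank and $\psi$ polynomially growing \cite[Theorem 4]{DL}; see also \cite{GL,Ghosh}.
\item[(S3)] A finitely generated free-by-cyclic group is hyperbolic relative to a finite, possibly empty, collection of mapping tori of injective endomorphisms of free groups of finite rank \cite[Theorem 1.1]{Linton}.
\end{enumerate}

\begin{thm}\label{thm:main}
Every finitely generated virtually free-by-cyclic group is graph automatic.
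\end{thm}
\begin{proof}
By Lemma~\ref{lem:finite} we may assume that $G=F\rtimes_\phi\Z$.

First let $F$ have finite rank and $\phi$ be polynomially growing. By Lemma~\ref{lem:finite} we may assume that $\phi$ is represented by a map $f$ as in (S1). Let $\Gamma_i$ consist of all the vertices and the edges $E_1,\dots,E_i$. The triangular form shows that $f$ restricts to a homotopy equivalence of each component of $\Gamma_i$. The mapping torus of such a component has torsion-free fundamental group, and we take the height to be its projection to $\Z$.

For $i=0$ these groups are infinite cyclic, generated by the vertical loops, so they have register structures. Passing from $\Gamma_{i-1}$ to $\Gamma_i$ attaches an annulus, with relation
\[(tv_i)\,E_i=E_i\,(t'u_i^{-1}),\]
where $t$ and $t'$ are the vertical loops at the ends of $E_i$. Both $tv_i$ and $t'u_i^{-1}$ are ports. So the new group is an amalgam or HNN extension to which Theorem~\ref{thm:split} applies. By induction $G$ has register structures, and is therefore graph automatic.

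The case where $F$ has finite rank and $\phi$ is arbitrary now follows from (S2) and Theorem~\ref{thm:rh}.

In general, let $P$ be one of the subgroups in (S3). By Theorem~\ref{thm:rh} it suffices to show that $P$ is graph automatic. This is clear if $P\le F$, since $P$ is then free of finite rank. Otherwise $N=P\cap F$ is free and $P/N\cong\Z$. The group $P$ has a finite aspherical complex of Euler characteristic $0$. The homology groups $H_j(N;\Q)$ of the corresponding infinite cyclic cover are finitely generated $\Q[t^{\pm1}]$-modules, and the alternating sum of their ranks is $0$. Since $H_0$ has rank $0$ and $H_j=0$ for $j\ge2$, the module $H_1(N;\Q)$ has rank $0$. It is therefore finite dimensional over $\Q$. Thus $N$ has finite rank, and the previous case applies.
\end{proof}

The general theory \cite[Section 8]{KKM} now gives the following.

\begin{cor}
Every finitely generated virtually free-by-cyclic group has a regular language of unique normal forms such that, for a word of length $n$, the normal form has length $O(n)$ and can be computed in time $O(n^2)$.
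\end{cor}

\subsection{Tubular groups}
A \emph{tubular group} is the fundamental group of a finite graph of groups with vertex groups $\Z^2$ and edge groups $\Z$. Its edge groups need not be generated by ports for any height, but integer words can be used directly.

\begin{thm}\label{thm:tubular}
Every tubular group is graph automatic.
\end{thm}
\begin{proof}
Write the edge relations as $c_ee=ec_{\bar e}$. For the factor $g_i$ of \eqref{eq:reduced} put $b=c_{\bar e_i}$, using a fixed nontrivial element when $i=0$. For each possible $b$ fix an element $b_*$ independent of it. For $i<k$ put $c=c_{e_{i+1}}$. Pushing powers of $c$ to the right gives a unique reduced expression in which
\begin{itemize}
\item $g_i=b^ns$ if $i<k$ and $b,c$ are independent;
\item $g_i=sb_*^y$ if $i<k$ and $b,c$ are dependent;
\item $g_k=b^nsb_*^y$.
\end{itemize}
Here $s$ lies in a fixed finite transversal, containing $1$, for $\langle b,c\rangle$, $\langle b_*,c\rangle$ or $\langle b,b_*\rangle$ respectively.

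We build an integer word from left to right, starting with one unfilled register. A factor of the first kind fills this register with $n$, and appends $s$, a new unfilled register, and $e_{i+1}$. A factor of the second kind appends $(y)_s\,e_{i+1}$. The last factor fills the register with $n$ and appends $(y)_s$. The only restriction on the values is that $(0)_1$ cannot stand alone between $e$ and $\bar e$. So the set of words is recognizable, as is the subset representing closed paths.

Multiplication by a fixed vertex element adds constants and changes the last label. Now let $ge$ be reduced, and put $c=c_e$. If $b$ and $c$ are independent, choose a relation $b_*^i=b^pc^j$ with $i>0$, so that $j\ne0$. Write $y=iy'+\rho$ with $0\le\rho<i$. Then
\[b^nsb_*^y=b^{n+py'+n_0}\,s'\,c^{jy'+m_0},\]
where $n_0,s',m_0$ depend only on $s$ and $\rho$. So we divide the last exponent, add a multiple of it to its parent, rescale it, and turn it into a register.

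If $b$ and $c$ are dependent, choose a relation $b^i=c^j$ with $i>0$, and write $n=in'+\rho$ with $0\le\rho<i$. Then
\[b^nsb_*^y=s'\,b_*^{y+y_0}\,c^{jn'+m_0},\]
and we need only apply (E2) and its inverse to the last register and the last exponent.

In both cases we finish by adjusting labels and appending $e\,(0)_1$. If $ge$ is not reduced, we use the inverse of the step for $\bar e$. All these maps are admissible, so Theorem~\ref{thm:code} applies.
\end{proof}

For integers $p>q\ge1$, Brady and Bridson \cite{BB} proved that the tubular group
\[\langle a,b,s,t\mid ab=ba,\ s^{-1}a^qs=a^pb,\ t^{-1}a^qt=a^pb^{-1}\rangle\]
has Dehn function $n^{2\log_2(2p/q)}$.

\begin{cor}
The set of $\alpha$ for which $n^\alpha$ is the Dehn function of a finitely presented graph automatic group is dense in $[2,\infty)$.
\end{cor}

\end{document}
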